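\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dn}{\overline{\nabla}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Wb}{W_{\mathrm{bulk}}}
\newcommand{\Ws}{W_{\mathrm{surf}}}
\newcommand{\Wc}{W^{\mathrm{curv}}_\eps}
\newcommand{\Fel}{F^{\mathrm{el}}_\eps}
\newcommand{\Fper}{F^{\mathrm{per}}_\eps}
\newcommand{\Fcurv}{F^{\mathrm{curv}}_\eps}
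\newcommand{\Per}{\mathrm{Per}_\varphi}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{Step #1}. (#2)\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Linearized elasticity with voids from atomistic systems]{A short derivation of
linearized elasticity with voids from atomistic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedrich, Kreutz, and Zemas showed that a three-dimensional lattice energy with voids and
a discrete curvature penalization $\Gamma$-converges to a relaxed model of linear
elasticity. We give a short proof of this result and of the accompanying compactness
theorem. It applies the classical rigidity estimate on mesoscopic cubes and cuts the body
along one level set of the resulting rotations. No rigidity theory for variable domains, no
smoothing of the voids, and no blow-up argument is needed. The condition on the strain
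parameter is weakened.
\end{abstract}

\maketitle

\section{Introduction}

A stressed solid can release elastic energy by opening voids, at the price of creating new
surface. In linear elasticity this competition is described by energies of the form
\begin{equation}\label{eq:intro}
\int_{\Omega\setminus E}\mathbb{C}\,e(u):e(u)\dd x
+\int_{\partial E\cap\Omega}\varphi(\nu_E)\dd\cH^2,
\end{equation}
where $E\subset\Omega$ is the void and $e(u)$ is the symmetric gradient of the displacement.
Along a sequence a void may flatten into a crack, whose two lips are then both paid for. The
corresponding relaxation was found by {\sc Braides, Chambolle, and Solci} \cite{BCS} for
energies controlling the full gradient. For \eqref{eq:intro} it is due to {\sc Crismale and
Friedrich} \cite{CF}, and it is set in the space $GSBD^2$ of \cite{DM}.

In the absence of voids, linear elasticity has been derived from finite elasticity in
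\cite{DNP} and from atomistic models in \cite{BSV,Sch}. Two-dimensional films with a free
profile are treated in \cite{KP}. These works rest on the rigidity estimate of \cite{FJM},
whose constant depends on the domain and is thus out of control when the void is arbitrary.
{\sc Friedrich, Kreutz, and Zemas} \cite{FKZ} overcame this obstacle for a lattice model in
which the curvature of the void is penalized at a mesoscale $\eta$. They obtained the
relaxation of \eqref{eq:intro} as the $\Gamma$-limit when the lattice spacing $\eps$ and the
strain scale $\delta$ vanish together.

Their argument has three main parts. The discrete void is first replaced by a smooth set with
controlled curvature. Compactness and the lower bound for the surface energy are then imported
from \cite{FKZrig}, where a rigidity theorem in variable domains is proved with the help of
Simon's regularity theory \cite{Sim}. Finally, the limit of the discrete strains is identified
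by a blow-up argument based on the Korn inequality for functions with small jump set
\cite{CCS}. We know of no other proof.

The purpose of this note is to show that all three parts can be avoided. We work on a fixed
grid of cubes of side $\eta$, called blocks, and make the following observations.
\begin{itemize}
\item[(1)] A lattice interface extends sideways until it meets a cell that pays curvature
energy. Hence we may discard all blocks near the void and charge almost every face so created
to its own set of broken bonds.
\item[(2)] On each remaining block $Q$ the deformation gradient is close to a rotation $R_Q$,
and the map $Q\mapsto R_Q$ has total variation $O(\delta/\eta)$. A cut of vanishing area
therefore separates the blocks with $|R_Q-\Id|\ll\sqrt\delta$ from blocks with
$|R_Q-\Id|\gg\delta/\eta$. On the former the energy can be linearized. On the latter the
displacement diverges, so nothing more has to be known about them. This only requires
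$\delta\ll\eta^2$.
\item[(3)] Summed over a block, the discrete gradient and the gradient of an interpolation
agree up to a boundary layer. This gives the Cauchy--Born rule.
\end{itemize}

Several ingredients are borrowed. Thickening the void by cubes is an idea of
\cite{FKZrig,FKZ}, and the comparison of rotations on adjacent cubes comes from \cite{FJM}.
Cutting along level sets of the deformation gradient is the method of {\sc Friedrich}
\cite{Fri} for materials whose energy contains a second gradient. Our point in (2) is that the
mesoscale provides a substitute for that term, and that one level is enough. Observation (3)
is a blockwise form of the summation by parts of {\sc Schmidt} \cite{Sch}. The slicing argument
for the surface energy follows \cite{BCS,CC,CF}, and we give it in full. The external results
we use are listed in Subsection~\ref{sec:tools}. None of them concerns lattices or rigidity in
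variable domains, and the proof in \cite{FKZ} relies on all of them as well.

Section~\ref{sec:setting} contains the model and the theorems. Two definitions of \cite{FKZ}
have to be made precise for the $\Gamma$-convergence statement to be true, see
Remark~\ref{rem:conv}. Compactness is proved in Section~\ref{sec:comp} and the Cauchy--Born
rule in Section~\ref{sec:CB}. The lower and upper bounds follow in Sections~\ref{sec:lower}
and~\ref{sec:upper}.

\subsection*{Notation}
We write $|A|$ for the Lebesgue measure of $A\subset\R^3$, $(A)_r$ for its open
$r$-neighborhood, and $\partial^*A$ for its essential boundary. We set
$Q_r(x):=x+[-\frac r2,\frac r2)^3$ and $\Z_\eps(A):=\eps\Z^3\cap A$. Points of $\eps\Z^3$ are
\emph{sites}, and the cubes $i+[0,\eps]^3$, $i\in\eps\Z^3$, are \emph{cells}. The matrix
$Z\in\R^{3\times8}$ has the points $z_1,\dots,z_8$ of $\{\pm\frac12\}^3$ as columns. By $P$ we
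denote the orthogonal projection of $\R^{3\times 8}$ with kernel
$\{SZ+(v,\dots,v)\colon S^T=-S,\ v\in\R^3\}$. Since $ZZ^T=2\,\Id$ and $\sum_lz_l=0$, we have
$P(AZ)=\sym(A)Z$ for all $A\in\R^{3\times3}$. Constants $c,C>0$ do not depend on $\eps$. The
limit $\eps\to0$ is taken along arbitrary sequences, and subsequences are not relabeled.

\section{Setting and main results}\label{sec:setting}

\subsection{Admissible displacements and discrete gradients}
Let $\Omega\subset U\subset\R^3$ and $D:=U\setminus\overline\Omega$ be bounded open Lipschitz
sets, and let $\partial_D\Omega:=U\cap\partial\Omega$. As in \cite{CF,FKZ}, we assume that
$\partial\Omega$ is the disjoint union of $\partial_D\Omega$, a relatively open set with the
same relative boundary, and an $\cH^2$-null set. We also assume that
$x_0+(1-\sigma)(\partial_D\Omega-x_0)\subset\Omega$ for some $x_0$ and all small $\sigma>0$.
These two assumptions enter only through Theorem~\ref{thm:CF}.

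Fix $u_0\in W^{1,\infty}(\R^3;\R^3)$. A pair consisting of a set $E\subset\Z_\eps(\Omega)$ of
\emph{void} sites and a map $u\colon\eps\Z^3\to\R^3$ is \emph{admissible} if $u=u_0$ on
$\Z_\eps(U\setminus\Omega)$, and $u=0$ on $E$ and outside $U$. The deformation is
$y:=\mathrm{id}+\delta u$, where $\delta=\delta_\eps\to0$. We put
$Q_\eps(E):=\bigcup_{i\in E}Q_\eps(i)$.

On a cell $T$ with center $x_T$ we define the constant functions
\[
\bar u:=\frac18\sum_{l=1}^8u(x_T+\eps z_l),\qquad
\dn u:=\frac1\eps\big(u(x_T+\eps z_l)-\bar u\big)_{l=1}^8,\qquad
\bar e(u):=P\,\dn u .
\]
Thus $\dn y=Z+\delta\dn u$. Let $\tilde u$ be the continuous interpolation of $u$ which on each
cell is affine in each variable separately. Its mean over a cell is $\bar u$. By scaling and
the equivalence of norms in finite dimensions, on each cell $T$ and for all
$A\in\R^{3\times3}$,
\begin{equation}\label{eq:interp}
\begin{gathered}
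|\tilde u-\bar u|\le C\eps|\dn u|,\qquad |\nabla\tilde u-A|\le C|\dn u-AZ|,\\
|\dn u-AZ|^2\le C\fint_T|\nabla\tilde u-A|^2\dd x .
\end{gathered}
\end{equation}

\subsection{The elastic cell energy}
Let $I(T)$ be the set of indices $l$ with $x_T+\eps z_l\in U\setminus E$. The cell $T$ is
\emph{complete} if $I(T)=\{1,\dots,8\}$. Its energy $W(T)$ is $\Wb(\dn y)$ if it is complete,
and $\Ws(I(T),\dn y)$ otherwise. We set
\[
\Fel(u,E):=\delta^{-2}\sum_T\eps^3\,W(T),
\]
where the sum runs over the cells with at least one vertex in $\Omega$. Any incomplete cells
may be left out of the sum without affecting the proofs. The functions $\Wb$ and
$\Ws(I,\cdot)$ map $\R^{3\times8}$ to $[0,\infty]$ and satisfy the following.
\begin{itemize}
\item[(W1)] They are invariant under $F\mapsto RF+(v,\dots,v)$ for $R\in SO(3)$, $v\in\R^3$,
and $\Ws(I,F)$ depends only on the columns of $F$ with index in $I$.
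\item[(W2)] $\Wb$ vanishes on $SO(3)Z$ and is $C^3$ near this set. If the columns of $F$ sum to
zero, then $\Wb(F)\ge c\dist^2(F,SO(3)Z)$.
\item[(W3)] $\Ws(I,\cdot)\le C\,\Wb$ in a neighborhood of $SO(3)Z$.
\end{itemize}
The inequality in (W2) is the form in which the nondegeneracy and growth conditions of
\cite{FKZ,Sch} are used there. The quadratic form $\cQ:=D^2\Wb(Z)$ is nonnegative, and it
satisfies $\cQ(F)=\cQ(PF)$ and $\cQ(AZ)\ge c|\sym A|^2$.

\subsection{The surface energy}
Let $V=-V\subset\{-1,0,1\}^3\setminus\{0\}$ contain $e_1,e_2,e_3$, and let $c_\xi=c_{-\xi}>0$
for $\xi\in V$. The discrete perimeter and the limiting surface density are
\begin{gather*}
\Fper(E):=\eps^2\sum_{i\in E}\ \sum_{\xi\in V,\ i+\eps\xi\in U\setminus E}c_\xi,\\
\varphi(\nu):=\sum_{k=1}^3a_k|\nu_k|,\qquad\text{where } a_k:=\sum_{\xi\in V,\ \xi_k=1}c_\xi .
\end{gather*}
Fix $q\ge2$ and parameters $\eta=\eta_\eps\to0$, $\gamma=\gamma_\eps\to0$ with
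$\eta/\eps\in\N$ and
\begin{equation}\label{eq:rates}
\eps/\eta\to0,\qquad\gamma\eta^{-q}\to\infty,\qquad\gamma\eta^{1-q}\to0,\qquad
\delta/\eta^2\to0 .
\end{equation}
In place of the last condition, \cite{FKZ} assumes $\gamma\delta^{-q/9}\to\infty$. Together
with the third condition this gives $\delta\ll\eta^{9(q-1)/q}\le\eta^{9/2}$, so
\eqref{eq:rates} is weaker.

A cell is \emph{flat} if the set of its void vertices is empty, or consists of all its vertices
in $U$, or consists of the vertices in $U$ of one of its faces. The set $E$ is \emph{locally
flat} in $Q_r(i)$ if every cell $T$ with $Q_{2\eps}(x_T)\cap Q_r(i)\ne\emptyset$ is flat. It is
\emph{cubic} in $Q_r(i)$ if there it coincides with the set of sites in $U$ of a union of cubes
$z+[0,\eta)^3$, $z\in i_0+\eta\Z^3$, for some site $i_0$. The curvature energy is
\[
\Fcurv(E):=\sum_{i\in\Z_\eps(U)}\eps^3\,\Wc(i,E),
\]
where $\Wc\ge0$ satisfies:
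\begin{itemize}
\item[(C1)] $\Wc(i,E)=0$ if $E$ is cubic and locally flat in $Q_\eta(i)$;
\item[(C2)] $\Wc(i,E)\ge c\gamma\eta^{-1-q}$ if $E$ is not locally flat in $Q_{\eta/2}(i)$;
\item[(C3)] $\Wc(i,E)\le C\gamma\eta^{-1-q}$ if $E$ is cubic in $Q_\eta(i)$.
\end{itemize}
Condition (C2) is the weakest of the variants allowed in \cite{FKZ}.

\subsection{The continuum limit}
Let $\cF_\eps:=\Fel+\Fper+\Fcurv$ on admissible pairs. Suppose that $E\subset\Omega$ has finite
perimeter and that $u\in GSBD^2(\Omega)$ vanishes on $E$. We extend $u$ to $U$ by $u_0$, denote
by $J_u\subset U$ the jump set of the extension, and define
\[
\cF_0(u,E):=\frac12\int_{\Omega\setminus E}\cQ(e(u)Z)\dd x
+\int_{\partial^*E\cap U}\varphi(\nu_E)\dd\cH^2
+2\int_{J_u\setminus\partial^*E}\varphi(\nu_u)\dd\cH^2 .
\]
For all other pairs $\cF_0:=+\infty$. Up to an $\cH^2$-null set, $J_u\cap\partial_D\Omega$ is
the set where the traces of $u$ and $u_0$ differ. Hence $\cF_0$ is the functional of
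\cite{CF,FKZ}, boundary terms included.

\begin{definition}[Convergence]\label{def:conv}
For admissible pairs we write $(u_\eps,E_\eps)\overset{\rm d}{\to}(u,E)$ if
$\chi_{Q_\eps(E_\eps)}\to\chi_E$ in $L^1(\Omega)$ and there is a set $\omega\subset\Omega$ of
finite perimeter such that $u=0$ on $E\cup\omega$ and
\[
\bar u_\eps\to u\ \text{ in measure on }\Omega\setminus\omega,\qquad
|\bar u_\eps|\to\infty\ \text{ in measure on }\omega .
\]
\end{definition}

The sequence determines $u$, $E$, and $\omega$ up to null sets. The following two statements
are the main results of \cite{FKZ}, under the weaker condition \eqref{eq:rates}.

\begin{theorem}[Compactness]\label{thm:comp}
Let $(u_\eps,E_\eps)$ be admissible with $\sup_\eps\cF_\eps(u_\eps,E_\eps)<\infty$. Then the
following holds along a subsequence.
\begin{itemize}
\item[(i)] $(u_\eps,E_\eps)\overset{\rm d}{\to}(u,E)$ for some $u\in GSBD^2(\Omega)$ and some
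set $E\subset\Omega$ of finite perimeter.
\item[(ii)] There are sets $V_\eps\supset Q_\eps(E_\eps)\cap\Omega$ of finite perimeter with
$|V_\eps\triangle(E\cup\omega)|\to0$ and
\[
\chi_{\Omega\setminus V_\eps}\bar e(u_\eps)\rightharpoonup
\chi_{\Omega\setminus(E\cup\omega)}\,e(u)Z\quad\text{weakly in }L^2(\Omega;\R^{3\times8}).
\]
\end{itemize}
\end{theorem}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
The functionals $\cF_\eps$ $\Gamma$-converge to $\cF_0$ with respect to the convergence of
Definition~\ref{def:conv}.
\end{theorem}

\begin{remark}\label{rem:conv}
We deviate from the wording of the arXiv version of \cite{FKZ} in two places. In both, the
literal wording would make the lower bound false. To see this, let $u_0$ be a constant
$b\neq0$, and let $E_\eps=\emptyset$.

(a) The divergence on $\omega$ is not written into the definition of convergence in \cite{FKZ},
although the lower bound there is proved for the set $\omega$ produced by the compactness
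theorem. Without such a restriction the maps $u_\eps=b$ on $\Z_\eps(U)$, which have zero
energy, would converge to $b\chi_{\Omega\setminus\omega}$ for any ball
$\omega\subset\subset\Omega$. Compactness and the upper bound only become stronger with
Definition~\ref{def:conv}.

(b) In \cite{FKZ} the set $I(T)$ is written with $\Omega$ in place of $U$, and the sum runs over
cells whose lowest vertex is in $\Omega$. Then no cell would feel the Dirichlet datum, and
$u_\eps=0$ on $\Z_\eps(\Omega)$ would have zero energy, whereas $\cF_0(0,\emptyset)>0$ if
$\partial_D\Omega\ne\emptyset$. We count the cells that cross $\partial_D\Omega$, as the
compactness proof in \cite{FKZ} also does.
\end{remark}

\subsection{Results from the literature}\label{sec:tools}
Besides standard facts on $BV$ and Sobolev functions \cite{AFP}, we use four results.

\begin{theorem}[{\cite[Theorem 3.1]{FJM}}]\label{thm:FJM}
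For every cube $Q$ and $y\in H^1(Q;\R^3)$ there is $R\in SO(3)$ with
$\int_Q|\nabla y-R|^2\le C\int_Q\dist^2(\nabla y,SO(3))$, where $C$ is universal.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{CC}}]\label{thm:CC}
Let $v_n\in GSBD^2(U)$ be such that $\|e(v_n)\|_{L^2(U)}+\cH^2(J_{v_n})$ is bounded. Along a
subsequence, the set $\omega:=\{|v_n|\to\infty\}$ has finite perimeter, and there is
$u\in GSBD^2(U)$ with $u=0$ on $\omega$, $v_n\to u$ a.e.\ in $U\setminus\omega$, and
$e(v_n)\rightharpoonup e(u)$ weakly in $L^2(U\setminus\omega)$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 6.2 and 8.1]{DM}, \cite[Section 3.11]{AFP}}]\label{thm:slice}
Let $u\in GSBD^2(U)$, let $E$ have finite perimeter, and let $\zeta\in\R^3\setminus\{0\}$. The
sets $J_u$ and $\partial^*E$ are countably $\cH^2$-rectifiable. On a.e.\ line $L$ parallel to
$\zeta$, the jump points of $(u\cdot\zeta)|_L$ are the points of $J_u\cap L$ at which
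$(u^+-u^-)\cdot\zeta\ne0$, and those of $\chi_E|_L$ are the points of $\partial^*E\cap L$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 2.1 and Theorem 2.2]{CF}}]\label{thm:CF}
Let $\cF_0(u,E)<\infty$. There are Lipschitz sets $E_n\subset\Omega$ and maps
$u_n\in H^1(\Omega\setminus\overline{E_n};\R^3)$, extended by zero, with trace $u_0$ on
$\partial_D\Omega\setminus\overline{E_n}$, such that $(u_n,\chi_{E_n})\to(u,\chi_E)$ in measure
and
\[
\frac12\int_{\Omega\setminus E_n}\cQ(e(u_n)Z)\dd x
+\int_{\partial E_n\cap U}\varphi(\nu_{E_n})\dd\cH^2\to\cF_0(u,E).
\]
\end{theorem}

The last theorem is needed only for the upper bound, where it plays the same role as in
\cite{FKZ}.

\section{Compactness}\label{sec:comp}

In Sections~\ref{sec:comp}--\ref{sec:lower}, $(u_\eps,E_\eps)$ is a sequence of admissible
pairs with bounded energy, and constants may depend on this bound.

A \emph{block} is a cube $Q=z+[0,\eta]^3$, $z\in\eta\Z^3$, such that the concentric closed cube
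$3Q$ of side $3\eta$ lies in $U$. Both $Q$ and $3Q$ are unions of cells. There are at most
$C\eta^{-3}$ blocks, and the cubes $3Q$ have bounded overlap. Let $U_\eps$ be the union of all
blocks. Since $U$ is Lipschitz, at most $C\eta^{-2}$ cubes of the grid meet $U$ without being
blocks. Hence
\begin{equation}\label{eq:Ueps}
|U\setminus U_\eps|\le C\eta,\qquad\cH^2(\partial U_\eps)\le C .
\end{equation}
A block $Q$ is \emph{hollow} if $3Q$ contains a void site, and \emph{solid} otherwise. Let
$H_\eps$ be the union of the hollow blocks, and let $S_\eps$ be the union of the faces shared
by a hollow and a solid block.

\begin{lemma}[Thickening of the void]\label{lem:void}
We have
\begin{equation}\label{eq:sharp}
\int_{S_\eps}\varphi(\nu)\dd\cH^2\le\Fper(E_\eps)+o(1).
\end{equation}
For all hollow blocks $Q$, with at most $C\eta^{-2}$ exceptions, every site of $3Q$ is void.
Moreover, $|H_\eps\triangle Q_\eps(E_\eps)|\to0$.
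\end{lemma}

\begin{proof}
\step{1}{Irregular blocks}
Call $Q$ \emph{regular} if all cells in $3Q$ are flat. Otherwise let $k$ be a vertex of a
non-flat cell in $3Q$. At least $c(\eta/\eps)^3$ sites $i\in3Q$ satisfy $|i-k|_\infty<\eta/4$,
and (C2) applies to each of them. So the sites of $3Q$ contribute at least $c\gamma\eta^{2-q}$
to $\Fcurv(E_\eps)$, and by \eqref{eq:rates}
\begin{equation}\label{eq:irreg}
\eta^2\,\#\{\text{irregular blocks}\}\le C\gamma^{-1}\eta^q\to0 .
\end{equation}

\step{2}{Interfaces extend sideways}
Let $Q$ be regular and $\nu\in\{\pm e_1,\pm e_2,\pm e_3\}$. Suppose that $i\in E_\eps$ and
$i+\eps\nu\notin E_\eps$ both lie in $3Q$. In a flat cell of $3Q$ having these two sites as
vertices, the void vertices must form the face through $i$ orthogonal to $\nu$. Passing from
cell to cell we obtain
\begin{equation}\label{eq:plane}
j\in E_\eps\ \text{ and }\ j+\eps\nu\notin E_\eps\qquad
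\text{for all sites }j\in3Q\text{ with }j\cdot\nu=i\cdot\nu .
\end{equation}

\step{3}{Proof of \eqref{eq:sharp}}
By \eqref{eq:irreg} it suffices to consider a face between a regular hollow block
$Q=z+[0,\eta]^3$ and a solid block $Q+\eta\nu$. Let $i$ maximize $i\cdot\nu$ in
$E_\eps\cap3Q$. As $3Q+\eta\nu$ contains no void site,
\begin{equation}\label{eq:height}
\min_{x\in Q}x\cdot\nu-\eta\le i\cdot\nu<\min_{x\in Q}x\cdot\nu .
\end{equation}
Thus $i+\eps\nu\in3Q\setminus E_\eps$, and \eqref{eq:plane} holds. To this face we charge all
pairs $(j,\xi)\in\eps\Z^3\times V$ such that $\xi\cdot\nu=1$, $j\cdot\nu=i\cdot\nu$, and
$(j-z)\cdot e_k\in[0,\eta)$ for both $e_k\perp\nu$. By \eqref{eq:plane}, each of them has
$j\in E_\eps$ and $j+\eps\xi\in3Q\setminus E_\eps$. Their total contribution to $\Fper(E_\eps)$
is therefore $\eta^2\varphi(\nu)$.

No pair is charged twice. Indeed, $j+\eps\nu$ is not void, while the four nearest neighbors of
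$j$ in directions orthogonal to $\nu$ are void. So $j$ determines $\nu$ up to sign, and
$\xi\cdot\nu=1$ fixes the sign. In turn, $j$ and $\nu$ determine $Q$, by \eqref{eq:height} and
the condition on the other two coordinates. This proves \eqref{eq:sharp}.

\step{4}{Volume}
If $Q$ is regular and $3Q$ contains both void and non-void sites, then Step~2 applies to some
pair of nearest neighbors, and the bonds in $3Q$ contribute at least $c\eta^2$ to
$\Fper(E_\eps)$. Together with \eqref{eq:irreg}, this bounds the number of exceptional blocks
by $C\eta^{-2}$. The other hollow blocks are contained in $Q_\eps(E_\eps)$, and solid blocks
are disjoint from it. The last assertion now follows from \eqref{eq:Ueps} and
$Q_\eps(E_\eps)\subset(U)_\eps$.
\end{proof}

We next fix a threshold for the rotations. By \eqref{eq:rates}, the number
$\kappa:=(\eta(\eps+\sqrt\delta))^{-1/2}$ satisfies
\begin{equation}\label{eq:kappa}
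\kappa\eta\to\infty,\qquad\kappa\eps\to0,\qquad\delta\kappa^2\to0 .
\end{equation}

\begin{lemma}[Cutting off large rotations]\label{lem:cut}
To each solid block $Q$ one can assign a rotation $\Id+\delta A_Q$ such that
\begin{equation}\label{eq:mQ}
\sum_{Q\text{ solid}}m_Q\le C,\qquad\text{where }\
m_Q:=\int_{3Q}|\dn u_\eps-A_QZ|^2\dd x .
\end{equation}
The solid blocks split into two families, with unions $G_\eps$ and $B_\eps$, such that
$|A_Q|\le\kappa$ in the first family and $|A_Q|>\kappa/2$ in the second. The union
$\Gamma_\eps$ of the faces shared by blocks of different families satisfies
$\cH^2(\Gamma_\eps)\to0$.
\end{lemma}

\begin{proof}
If $Q$ is solid, all cells in $3Q$ are complete. Those with a vertex in $\Omega$ appear in
$\Fel$, and on the others $|\dn u_\eps|=|\dn u_0|\le C$. By (W2) and \eqref{eq:interp},
\[
\sum_{Q\text{ solid}}\int_{3Q}\dist^2(\nabla\tilde y_\eps,SO(3))\dd x
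\le C\sum_{Q\text{ solid}}\int_{3Q}\dist^2(\dn y_\eps,SO(3)Z)\dd x\le C\delta^2 .
\]
Theorem~\ref{thm:FJM} on $3Q$ and the last estimate in \eqref{eq:interp} give \eqref{eq:mQ}.

Write $Q\sim Q'$ if $Q$ and $Q'$ are solid and share a face. Then $Q\subset3Q\cap3Q'$, so
$\eta^3|A_Q-A_{Q'}|^2\le C(m_Q+m_{Q'})$. Let $\Gamma(t)$ be the union of the faces $Q\cap Q'$
with $Q\sim Q'$ and $|A_Q|\le t<|A_{Q'}|$. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty\cH^2(\Gamma(t))\dd t\le\sum_{Q\sim Q'}\eta^2|A_Q-A_{Q'}|
\le C\eta^{1/2}\sum_{Q\text{ solid}}m_Q^{1/2}\le\frac C\eta .
\]
Hence $\cH^2(\Gamma(t))\le C/(\kappa\eta)\to0$ for some $t=t_\eps\in(\kappa/2,\kappa)$. We put
$Q$ in the first family if $|A_Q|\le t$, and in the second otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}\,{\rm(i)}]
\step{1}{Bounds on $G_\eps$}
On each block $Q\subset G_\eps$ let $A_\eps:=A_Q$ and $X_\eps:=\dn u_\eps-A_QZ$. Since
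$\Id+\delta A_\eps$ is a rotation, $\sym A_\eps=-\frac\delta2A_\eps^TA_\eps$. Therefore
\begin{equation}\label{eq:X}
\begin{gathered}
\|X_\eps\|_{L^2(G_\eps)}\le C,\qquad|\sym A_\eps|\le\delta\kappa^2\to0,\\
\bar e(u_\eps)=PX_\eps+\sym(A_\eps)Z .
\end{gathered}
\end{equation}
By \eqref{eq:interp} we also have $|e(\tilde u_\eps)|\le C|X_\eps|+|\sym A_\eps|$ and
$|\tilde u_\eps-\bar u_\eps|\le C\eps(|X_\eps|+\kappa)$ on $G_\eps$. Thus
\begin{equation}\label{eq:good}
\|\bar e(u_\eps)\|_{L^2(G_\eps)}+\|e(\tilde u_\eps)\|_{L^2(G_\eps)}\le C,\qquad
\|\tilde u_\eps-\bar u_\eps\|_{L^2(G_\eps)}\to0 .
\end{equation}

\step{2}{Divergence on $B_\eps$}
Let $Q\subset B_\eps$ be a block. Poincar\'e's inequality gives an affine map $\ell_Q$ with
gradient $A_Q$ and $\int_Q|\tilde u_\eps-\ell_Q|^2\le C\eta^2m_Q$. Averaging over cells, we get
$\int_Q|\bar u_\eps-\bar\ell_Q|^2\le C\eta^2m_Q$. Choose $k$ with $|A_Qe_k|\ge\kappa/4$. Along
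a row of cells in direction $e_k$, the value $\bar\ell_Q$ advances by $\eps A_Qe_k$ at each
step. Given $M>0$, at most $1+8(M+1)/(\kappa\eps)$ of the $\eta/\eps$ cells in the row can thus
have $|\bar\ell_Q|\le M+1$. Summing over $Q$ and using Chebyshev's inequality,
\begin{equation}\label{eq:bad}
|B_\eps\cap\{|\bar u_\eps|\le M\}|
\le C\Big(\eta^2+\frac\eps\eta+\frac{M+1}{\kappa\eta}\Big)\to0 .
\end{equation}

\step{3}{Passage to the limit}
On $U$ define the piecewise Lipschitz map
\[
v_\eps:=\chi_{G_\eps}\tilde u_\eps+\chi_{B_\eps}\,\eps^{-1}e_1 .
\]
The sets $J_{v_\eps}$ and $\partial H_\eps$ lie in
$S_\eps\cup\Gamma_\eps\cup\partial U_\eps$, which has bounded area, and
$e(v_\eps)=\chi_{G_\eps}e(\tilde u_\eps)$ is bounded in $L^2$. By compactness in $BV$ and
Theorem~\ref{thm:CC}, there are a subsequence, sets $E,\omega\subset U$ of finite perimeter,
and $u\in GSBD^2(U)$ vanishing on $\omega$, such that
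\begin{equation}\label{eq:limit}
\begin{gathered}
\chi_{H_\eps}\to\chi_E\ \text{ a.e.},\qquad|v_\eps|\to\infty\ \text{ on }\omega,\qquad
v_\eps\to u\ \text{ a.e.\ in }U\setminus\omega,\\
e(v_\eps)\rightharpoonup e(u)\ \text{ weakly in }L^2(U\setminus\omega).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:void}, $\chi_{Q_\eps(E_\eps)}\to\chi_E$ in $L^1$, and so $E\subset\Omega$ up
to a null set. The definition of $v_\eps$ gives $u=0$ on $E$ and $|B_\eps\setminus\omega|\to0$.

Next, $\chi_{U\setminus B_\eps}(\bar u_\eps-v_\eps)\to0$ in measure. On $G_\eps$ this is
\eqref{eq:good}. On the non-exceptional hollow blocks both maps vanish, and the rest of
$U\setminus B_\eps$ has volume $O(\eta)$. In view of \eqref{eq:bad} we conclude that
$\bar u_\eps\to u$ in measure on $U\setminus\omega$ and $|\bar u_\eps|\to\infty$ in measure on
$\omega$. Finally, $\bar u_\eps\to u_0$ on $D$. Hence $\omega\subset\Omega$ and $u=u_0$ on $D$,
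up to null sets.
\end{proof}

\section{The Cauchy--Born rule}\label{sec:CB}

\begin{lemma}[Summation over a block]\label{lem:CB}
For every block $Q$, every $u\colon\eps\Z^3\to\R^3$, and every $A\in\R^{3\times3}$,
\[
\Big|\int_Q(\dn u-\nabla\tilde u\,Z)\dd x\Big|
\le C\sqrt\eps\,\eta\,\|\dn u-AZ\|_{L^2(Q)} .
\]
\end{lemma}

\begin{proof}
Subtracting the map $x\mapsto Ax$, we may assume $A=0$. Let $F:=\int_Q\dn u$ and
$M:=\int_Q\nabla\tilde u$. If $z_l-z_{l'}=e_k$, the difference $F_l-F_{l'}$ of two columns
equals $\eps^2$ times the sum, over the cells in $Q$, of the increments of $u$ along the
corresponding edge. For each $k$ there are four such sums, and their mean is $Me_k$. They
consist of the same terms, except for $O(\eta^2/\eps^2)$ edges lying on $\partial Q$. By the
Cauchy--Schwarz inequality they differ by at most
$r:=C\sqrt\eps\,\eta\,\|\dn u\|_{L^2(Q)}$. Thus any two columns of $F-MZ$ that belong to
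adjacent vertices differ by at most $r$. As the columns sum to zero, $|F-MZ|\le Cr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}\,{\rm(ii)}]
The functions
\[
g_\eps:=\chi_{G_\eps}\bar e(u_\eps)-e(v_\eps)Z
=\chi_{G_\eps}P(\dn u_\eps-\nabla\tilde u_\eps Z)
\]
are bounded in $L^2(U)$ by \eqref{eq:good}. A test function $\psi\in C_c^\infty(U)$ is constant
on each block up to an error $C\eta$. So Lemma~\ref{lem:CB} with $A=A_Q$ and \eqref{eq:mQ}
yield
\[
\Big|\int_Ug_\eps\psi\dd x\Big|\le C\eta+C\sqrt\eps\,\eta\sum_{Q\subset G_\eps}m_Q^{1/2}
\le C\big(\eta+\sqrt{\eps/\eta}\,\big)\to0 .
\]
Hence $g_\eps\rightharpoonup0$, and \eqref{eq:limit} gives
\begin{equation}\label{eq:CB}
\chi_{G_\eps}\bar e(u_\eps)\rightharpoonup e(u)Z\quad\text{weakly in }L^2(U\setminus\omega).
\end{equation}
Take $V_\eps:=(\Omega\setminus G_\eps)\cup\omega$. This set contains
$Q_\eps(E_\eps)\cap\Omega$. Up to a null set, $V_\eps\triangle(E\cup\omega)$ lies in
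$(H_\eps\triangle E)\cup(B_\eps\setminus\omega)\cup(U\setminus U_\eps)$, whose volume tends to
zero. Since $e(u)=0$ a.e.\ in $E$, the assertion follows from \eqref{eq:CB}.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If $(u_\eps,E_\eps)\overset{\rm d}{\to}(u,E)$, then
$\liminf_{\eps\to0}\cF_\eps(u_\eps,E_\eps)\ge\cF_0(u,E)$.
\end{proposition}

We may assume that the energies converge to a finite limit, and that $\Fel(u_\eps,E_\eps)$ and
$\Fper(E_\eps)$ converge as well. We are then free to pass to subsequences. By uniqueness of
limits, $(u,E)$ is the pair constructed in Section~\ref{sec:comp}, and we keep the notation
introduced there. As $\Fcurv\ge0$, the proposition follows from the next two lemmas.

\begin{lemma}[Surface energy]
Let $\Sigma:=(\partial^*E\cap U)\cup J_u$, with normal $\nu$. Set $\theta:=1$ on $\partial^*E$
and $\theta:=2$ on $J_u\setminus\partial^*E$. Then
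\[
\lim_{\eps\to0}\Fper(E_\eps)\ge\int_\Sigma\theta\,\varphi(\nu)\dd\cH^2 .
\]
\end{lemma}

\begin{proof}
\step{1}{Choice of directions}
We may assume that $\sum_\eps\cH^2(\Gamma_\eps)<\infty$ and that the measures
$\mu_\eps:=\varphi(\nu)\cH^2\llcorner S_\eps$ converge weakly$^*$ to a measure $\mu$. By
\eqref{eq:sharp}, $\mu(U)\le\lim\Fper(E_\eps)$.

Let $\Xi:=\prod_{k}[-a_k,a_k]$, so that $\varphi(\nu)=\max_{\zeta\in\Xi}|\zeta\cdot\nu|$. For
$x\in\omega$ and $M>0$, the set of $\zeta\in\Xi$ with $|v_\eps(x)\cdot\zeta|\le M$ has measure
at most $CM/|v_\eps(x)|\to0$. Thus $|v_\eps(x)\cdot\zeta|\to\infty$ in measure on
$\omega\times\Xi$, and a.e.\ along a subsequence. By Fubini's theorem, a.e.\ $\zeta\in\Xi$
satisfies
\begin{equation}\label{eq:zeta}
|v_\eps\cdot\zeta|\to\infty\ \text{ a.e.\ in }\omega,\qquad
(u^+-u^-)\cdot\zeta\ne0\ \ \cH^2\text{-a.e.\ on }J_u .
\end{equation}
We claim that, for such $\zeta\neq0$ and every open set $O\subset\subset U$,
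\begin{equation}\label{eq:claim}
\int_{\Sigma\cap O}\theta\,|\zeta\cdot\nu|\dd\cH^2\le\mu(\overline O).
\end{equation}
Letting $O$ shrink to a compact set, we infer
$\theta|\zeta\cdot\nu|\cH^2\llcorner\Sigma\le\mu$ as measures on $U$. The supremum over a
countable dense set of such $\zeta$ gives $\theta\varphi(\nu)\cH^2\llcorner\Sigma\le\mu$, which
proves the lemma.

\step{2}{Proof of \eqref{eq:claim}}
Let $\mathrm dL$ be the measure on lines parallel to $\zeta$ for which
$\int\#(S\cap L)\dd L=\int_S|\zeta\cdot\nu|\dd\cH^2$ for rectifiable sets $S$. Put
\[
n_\eps(L):=\#(S_\eps\cap O\cap L),\qquad
p_\eps(L):=\int_{O\cap L}|e(v_\eps)\zeta\cdot\zeta|^2\dd\cH^1 .
\]
Then $\int n_\eps\dd L\le\mu_\eps(O)$ and $\int p_\eps\dd L\le C$. For $\sigma>0$, Fatou's lemma
gives
\[
\int\liminf_{\eps\to0}(n_\eps+\sigma p_\eps)\dd L\le\mu(\overline O)+C\sigma .
\]
As $\sigma$ is arbitrary, it suffices to show that for a.e.\ $L$
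\begin{equation}\label{eq:line}
\sum_{x\in\Sigma\cap O\cap L}\theta(x)\le\liminf_{\eps\to0}\big(n_\eps(L)+\sigma p_\eps(L)\big).
\end{equation}

For small $\eps$ the set $\overline O$ lies in the interior of $U_\eps$. Almost every $L$ meets
faces of blocks only transversally and away from their edges. By the Borel--Cantelli lemma it
misses $\Gamma_\eps$ for small $\eps$. Then, on $O\cap L$, the function $\chi_{H_\eps}$ jumps
exactly at the $n_\eps(L)$ crossings of $S_\eps$. Between them $v_\eps\cdot\zeta$ is Lipschitz,
with derivative $e(v_\eps)\zeta\cdot\zeta$ in direction $\zeta$. We may also assume that the
pointwise convergences in \eqref{eq:limit} and \eqref{eq:zeta} hold a.e.\ on $U\cap L$, and
that Theorem~\ref{thm:slice} applies to $L$. In particular, $u\cdot\zeta$ jumps at every point
of $J_u\cap L$.

Suppose that the right-hand side of \eqref{eq:line} is finite. Choose a subsequence attaining
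it along which $n_\eps(L)=n$ is constant and the $n$ crossings converge. Consider a compact
segment in $O\cap L$ containing none of their limits. On it $\chi_E$ is a.e.\ constant, and the
functions $v_\eps\cdot\zeta$ are equicontinuous because $p_\eps(L)$ is bounded. So either they
diverge uniformly, and then $u=0$ a.e.\ on the segment, or they converge uniformly to a
continuous representative of $u\cdot\zeta$. In both cases the interior of the segment does not
meet $\Sigma$.

Thus every $x\in\Sigma\cap O\cap L$ is the limit of at least one crossing. If
$x\notin\partial^*E$, then $\chi_{H_\eps}$ has the same limit on both sides of $x$. The number
of crossings converging to $x$ is then even, and hence at least two. This proves
\eqref{eq:line}.
\end{proof}

\begin{lemma}[Elastic energy]
We have
\[
\lim_{\eps\to0}\Fel(u_\eps,E_\eps)\ge\frac12\int_{\Omega\setminus E}\cQ(e(u)Z)\dd x .
\]
\end{lemma}

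\begin{proof}
Let $G_\eps':=G_\eps\cap\{|X_\eps|\le\delta^{-1/2}\}$, so that
$|G_\eps\setminus G'_\eps|\le C\delta$. Put $R_\eps:=\Id+\delta A_\eps$ and
$Y_\eps:=\chi_{G_\eps'}R_\eps^TX_\eps$. On $G'_\eps$ we have
$\dn y_\eps=R_\eps(Z+\delta Y_\eps)$. By (W1) and Taylor's formula,
\[
\delta^{-2}\Wb(\dn y_\eps)\ge\tfrac12\cQ(PY_\eps)-C\sqrt\delta\,|Y_\eps|^2
\quad\text{on }G_\eps' .
\]
Since $|R_\eps-\Id|\le\delta\kappa\to0$, \eqref{eq:X} shows that
$PY_\eps-\chi_{G'_\eps}\bar e(u_\eps)\to0$ in $L^2(U)$. By \eqref{eq:CB} and
$|G_\eps\setminus G'_\eps|\to0$, it follows that $PY_\eps\rightharpoonup e(u)Z$ in
$L^2(U\setminus\omega)$.

Let $\Omega'\subset\subset\Omega$ be open. For small $\eps$, the cells in $G_\eps$ that meet
$\Omega'$ all appear in $\Fel$. By convexity of $\cQ$,
\[
\lim_{\eps\to0}\Fel(u_\eps,E_\eps)
\ge\liminf_{\eps\to0}\frac12\int_{\Omega'\setminus\omega}\cQ(PY_\eps)\dd x
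\ge\frac12\int_{\Omega'\setminus\omega}\cQ(e(u)Z)\dd x .
\]
Now let $\Omega'\uparrow\Omega$ and recall that $e(u)=0$ a.e.\ in $\omega$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Together with Proposition~\ref{prop:lower}, the next result proves Theorem~\ref{thm:gamma}.

\begin{proposition}
If $\cF_0(u,E)<\infty$, there are admissible pairs $(u_\eps,E_\eps)\overset{\rm d}{\to}(u,E)$,
with $\omega=\emptyset$, such that $\limsup_{\eps\to0}\cF_\eps(u_\eps,E_\eps)\le\cF_0(u,E)$.
\end{proposition}

\begin{proof}
Write $\Per(F;A):=\int_{\partial^*F\cap A}\varphi(\nu_F)\dd\cH^2$. Let $w\in H^1(U;\R^3)$ with
$w=u_0$ on $D$, and let $F\subset\R^3$ be a bounded set of finite perimeter at positive distance
from $D$. We regard $(w,F)$ as a representative of $(w\chi_{\Omega\setminus F},F\cap\Omega)$
and give it the energy
\[
\mathcal G(w,F):=\frac12\int_{\Omega\setminus F}\cQ(e(w)Z)\dd x+\Per(F;\overline U).
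\]
Convergence in measure is metrizable. By a diagonal argument we may therefore replace the given
pair successively by approximations whose energies are not larger in the limit.

\step{1}{Reduction to pairs $(w,F)$}
By Theorem~\ref{thm:CF} we may assume that $E$ is an open Lipschitz set and that
$u\in H^1(\Omega\setminus\overline E;\R^3)$ has trace $u_0$ on
$\partial_D\Omega\setminus\overline E$.

Every bounded open Lipschitz set $A$ admits a field $b\in C_c^\infty(\R^3;\R^3)$ with
$b\cdot\nu_A>0$ a.e.\ on $\partial A$ such that, for small $t>0$, the diffeomorphism
$\mathrm{id}+tb$ maps $A$ onto a neighborhood of $\overline A$. It is obtained by gluing the
outward axes of the local graph representations with a partition of unity, see also
\cite{HMT}. Denote these diffeomorphisms by $\Psi_t$ for $A=E$ and by $\Theta_s$ for $A=D$.
Choose $\psi_t\in C_c^\infty(\Psi_t(E))$ equal to $1$ near $\overline E$, and set
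\[
w_t:=u_0+\chi_\Omega(1-\psi_t)(u-u_0),\qquad F_{t,s}:=\Psi_t(E)\setminus\Theta_s(D).
\]
By the trace condition, $w_t\in H^1(U;\R^3)$. The set $F_{t,s}$ is at positive distance from
$D$, and $w_t=u$ on $\Omega\setminus\Psi_t(E)$. If we let first $s\to0$ and then $t\to0$, the
represented pairs converge to $(u,E)$, and the bulk term converges to that of $(u,E)$.

For the perimeter, note that $\partial F_{t,s}\cap\overline U$ is covered by
$\Psi_t(\partial E)\cap\overline\Omega$ and $\Theta_s(\partial D)\cap\Psi_t(\overline E)$.
Changing variables, we get
\begin{align*}
\Per(F_{t,s};\overline U)
&\le(1+Ct)\int_{\partial E\cap\Psi_t^{-1}(\overline\Omega)}\varphi(\nu_E)\dd\cH^2\\
&\quad+(1+Cs)\int_{\partial D\cap\Theta_s^{-1}(\Psi_t(\overline E))}\varphi(\nu_D)\dd\cH^2 .
\end{align*}
At a.e.\ $x\in\partial E\cap\partial\Omega$ the surface $\partial\Omega$ has a tangent plane
with outer normal $\nu_E(x)$, so $\Psi_t(x)\notin\overline\Omega$ for small $t$. Hence the first
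term tends to $\Per(E;\Omega)$. The upper limit of the second is at most the integral of
$\varphi(\nu_D)$ over $\partial D\cap\overline E\subset\partial\Omega\cap\partial E$. At a.e.\
point of this set $\nu_D=-\nu_E$, and $U$ has density one. As $U$ is Lipschitz, such a point
lies in $U$, and thus in $\partial_D\Omega$. Altogether the upper limit of the perimeters is at
most $\Per(E;U)$.

\step{2}{Reduction to unions of cubes}
Fix a pair $(w,F)$. Extend $w-u_0$ to a compactly supported map in $H^1(\R^3;\R^3)$, compose it
with $\Theta_s^{-1}$, and mollify. In this way we may assume that
$w-u_0\in C_c^\infty(\R^3\setminus\overline D;\R^3)$.

For $h>0$, let $f_h$ be the function which on each cube $K=z+[0,h)^3$, $z\in h\Z^3$, equals the
mean of $\chi_F$ over $K$. Then
\begin{align*}
h^2\big|f_h|_{K+he_k}-f_h|_K\big|
&\le\frac1h\int_K|\chi_F(x+he_k)-\chi_F(x)|\dd x\\
&\le\frac1h\int_0^h|D_k\chi_F|(K+re_k)\dd r .
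\end{align*}
We sum over the faces that meet $\overline U$ and use
$\Per(F;\cdot)=\sum_ka_k|D_k\chi_F|$. With the coarea formula this gives
\[
\int_0^1\Per(\{f_h>\tau\};\overline U)\dd\tau=\sum_{k=1}^3a_k|D_kf_h|(\overline U)
\le\Per(F;(U)_{2h}).
\]
By Fatou's lemma, there is $\tau\in(0,1)$ with
$\liminf_{h\to0}\Per(\{f_h>\tau\};\overline U)\le\Per(F;\overline U)$. The sets $\{f_h>\tau\}$
converge to $F$ in measure, so the bulk terms converge too. For small $h$ they stay away from
$D$. We may therefore assume that $F$ is a finite union of cubes $K$ of one fixed side $h$.

\step{3}{The recovery sequence}
Let $h_\eps:=\eta\lceil h/\eta\rceil$ and $F_\eps:=(h_\eps/h)F$. This set is a union of cubes
$z+[0,\eta)^3$ with $z\in\eta\Z^3$. Define $E_\eps:=\Z_\eps(F_\eps\cap U)$. Let $u_\eps:=w$ on
$\Z_\eps(U)\setminus E_\eps$, and $u_\eps:=0$ at all other sites. Since
$U\setminus\Omega\subset\overline D$, the pair is admissible for small $\eps$. As $w$ is
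Lipschitz, it converges to $(w\chi_{\Omega\setminus F},F\cap\Omega)$.

\step{4}{Convergence of the energy}
Let $\Lambda_\eps$ be the union of the edges of the cubes of side $h_\eps$ forming $F_\eps$. Its
length is bounded. The set $E_\eps$ is cubic in every $Q_\eta(i)$, and it is locally flat there
unless $i\in(\Lambda_\eps)_{C\eta}$. By (C1), (C3), and \eqref{eq:rates},
\[
\Fcurv(E_\eps)\le C\eta^2\cdot\gamma\eta^{-1-q}\to0 .
\]

The sites in $(\Lambda_\eps)_{C\eps}$ contribute $O(\eps)$ to $\Fper(E_\eps)$. For every other
pair $(i,\xi)$ counted in $\Fper(E_\eps)$, the site $i$ lies in the last layer of $F_\eps$
before a boundary face, and $\xi\cdot\nu=1$ for the outer normal $\nu$ of this face. Hence
\[
\limsup_{\eps\to0}\Fper(E_\eps)\le\limsup_{\eps\to0}\Per(F_\eps;(U)_{C\eps})
\le\Per(F;\overline U).
\]

By (W1), each cell energy can be evaluated at $Z+\delta\dn w$ instead of $\dn y_\eps$. The
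discrete gradients $\dn w$ are uniformly bounded, and they converge to $\nabla w\,Z$ at every
point where $w$ is differentiable. By Taylor's formula and dominated convergence, the
contribution of the complete cells tends to
$\frac12\int_{\Omega\setminus F}\cQ(e(w)Z)\dd x$. Cells with $I(T)=\emptyset$ have energy
$\Ws(\emptyset,Z)=0$. The remaining cells lie within distance $C\eps$ of
$\partial F_\eps\cup\partial U$, and on them $W(T)\le C\delta^2$ by (W3). Their contribution is
thus $O(\eps)$. We conclude that
$\limsup_{\eps\to0}\cF_\eps(u_\eps,E_\eps)\le\mathcal G(w,F)$.
\end{proof}

\end{document}
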